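\documentclass[10pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hscale=0.7,vscale=0.82]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\se}{\subseteq}
\newcommand{\Khol}{K_{0}^{\mathrm{hol}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
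\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{nntheorem}{Theorem}
\newenvironment{prf}{\begin{proof}[\textbf{\upshape Proof.}]}{\end{proof}}

\begin{document}
\title{\textbf{An Oka Principle for Principal Bundles over Arbitrary
Compact Complex Manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $K$ be the group of invertible elements of the Calkin algebra and $X$
any compact complex manifold. We prove that every continuous principal
$K$-bundle over $X$ carries a holomorphic structure, and that the space of
all such structures is weakly contractible. Holomorphic $K$-bundles are thus
classified up to deformation by $K^{1}(X)$. For every $C^{*}$-algebra $A$
containing a unital copy of $B(\ell^{2})$, we identify the Grothendieck group
of holomorphic $A$-bundles over $X$ with $K_{0}(C(X,A))$. The last section
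contains applications and the limits of these results.
\\[\baselineskip]
\textbf{Keywords:} Oka principle, holomorphic principal bundles,
infinite-dimensional Lie groups, Calkin algebra, cohesive modules, Hilbert
bundles, topological $K$-theory
\end{abstract}

\begin{center}\textbf{\Large Introduction}\end{center}

\noindent
The subject of this paper is the passage from continuous to holomorphic
principal bundles with infinite-dimensional structure group. M\"uller and
Wockel \cite{MW09} showed that the passage from continuous to smooth bundles
is never obstructed. The holomorphic counterpart, the Oka principle of
Grauert \cite{Gra58} and, for Banach--Lie groups, of Bungart \cite{Bun68}, is
a theorem about Stein spaces. We show that for a suitable structure group
with non-trivial topology, an Oka principle holds over every compact complex
manifold, K\"ahler or not.

\begin{nntheorem}
Let $K$ be the group of invertible elements of the Calkin algebra and $X$ a
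compact complex manifold. Every continuous principal $K$-bundle over $X$
carries a holomorphic structure, and this structure is unique up to
deformation. More precisely, the space of integrable $(0,1)$-connections on
any smooth principal $K$-bundle over $X$ is non-empty and weakly
contractible.
\end{nntheorem}

The group $K$ has the homotopy type $\Z\times BU$ of the space of Fredholm
operators, so the theorem represents each class in $K^{1}(X)$
holomorphically. It rests on a comparison theorem with more general
coefficients, which also covers $K^{0}(X)$.

\begin{nntheorem}
Let $A$ be a $C^{*}$-algebra containing a unital copy of $B(\ell^{2})$. Then
the Grothendieck group of holomorphic bundles of finitely generated
projective $A$-modules over $X$ is canonically isomorphic to
$K_{0}(C(X,A))$.
\end{nntheorem}

On a Riemann surface, every $(0,1)$-connection is integrable, and the
contractibility of the space of holomorphic structures is the starting point
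of Atiyah and Bott \cite{AB83}. In higher dimensions, integrability is a
non-linear differential equation, which is overdetermined as soon as
$\dim X\geq 3$. In finite rank, Hodge theory obstructs its solvability, and
one expects the topology of the solution space to simplify only
asymptotically, as it does for instantons (cf.\ \cite{AJ78}, \cite{Tau89}).
Infinite rank alone does not remove the rigidity, as the finiteness and
splitting theorems of Leiterer \cite{Lei07} and Kim \cite{Kim08} for compact
perturbations of a trivial bundle show. The closest precedents of the second
theorem concern rings rather than manifolds. They are the proof of Karoubi's
conjecture by Suslin and Wodzicki \cite{SW92} and its version for properly
infinite $C^{*}$-algebras by Corti\~nas and Phillips \cite{CP14}.

On a projective manifold, one would try to construct complexes first and to
resolve them by means of an ample line bundle. On a general $X$, such
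resolutions do not exist in finite rank, by Voisin \cite{Vo02}. Demailly
\cite{Dem20} found a very ample Hilbert bundle on every $X$, but it is not
locally trivial in the holomorphic category. We use instead a universal
solution of the integrability equation on a Fock space. A priori it is only a
complex, but it admits no non-trivial extension by a skyscraper sheaf, and
this forces its top cohomology to be a holomorphic Hilbert bundle.

The first section fixes the language. We describe complexes as cohesive
modules in the sense of Block \cite{Blo10} (cf.\ also \cite{BSW23}), and
check that their basic properties survive with $C^{*}$-algebra coefficients.
The second section contains the Fock space construction and the proofs of the
two theorems. In the third section, we apply them to \v{C}ech cohomology, to
holomorphic maps into a Grassmannian and to compact perturbations of Hilbert
bundles, and we explain why neither the deformations nor some hypothesis on
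$A$ can be avoided.

\section{Holomorphic Bundles and Cohesive Modules}

Throughout, $X$ is a compact connected complex manifold of dimension
$n\geq1$, and $Y$ is a compact metrizable space of parameters. We write
$\BB=B(\ell^{2})$, $\KK$ for the compact operators and $Q=\BB/\KK$ for the
Calkin algebra. Continuity and differentiability refer to norm topologies.

\begin{definition}[Bundles of Modules]\label{def:bundles}
Let $A$ be a unital $C^{*}$-algebra. An \emph{$A$-bundle} is a locally
trivial bundle over $X$ of finitely generated projective right $A$-modules.
It is \emph{continuous}, \emph{smooth} or \emph{holomorphic} if its
transition functions are. The trivial bundle with fiber $A$ is denoted by
$\cO_{A}$. Principal $\GL(A)$-bundles correspond to $A$-bundles with fiber
$A$. The $\BB$-bundles correspond to bundles of separable Hilbert spaces
$H$, via the modules $B(\ell^{2},H)$, and are called \emph{Hilbert bundles}.
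A $C(Y,A)$-bundle is a continuous family of $A$-bundles. It is \emph{nowhere
zero} if all members of the family have non-zero fibers. Bundles can be
pushed forward along $*$-homomorphisms, unital or not.
\end{definition}

\begin{remark}[Two Topological Facts]\label{rem:topological}
For every Lie group as structure group, continuous bundles over $X$ can be
smoothed, and continuously isomorphic smooth bundles are smoothly isomorphic
\cite{MW09}. We use this without further mention. Moreover, $\GL(\BB)$ is
contractible by Kuiper's theorem \cite{Kui65}, so a smooth $C(Y,\BB)$-bundle
whose Hilbert spaces are all infinite-dimensional is trivial.
\end{remark}

\begin{definition}[Large Algebra]\label{def:large}
A non-zero unital $C^{*}$-algebra $A$ is \emph{large} if there is a unital
$*$-homomorphism $\iota:\BB\to A$. Examples are $Q$, the multiplier and
corona algebras of non-zero stable $C^{*}$-algebras, and $C(Y,A)$ for large
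$A$. After composing $\iota$ with an infinite amplification, we may and do
assume that there is $t\in A$ with $t^{*}t=1$ and $tt^{*}=\iota(e_{11})$,
where the $e_{ij}$ are the matrix units. Push-forward along $\iota$ is
indicated by a subscript $A$. Note that
$\cO_{A}\cong\cO_{A}\oplus\cO_{A}$.
\end{definition}

\begin{remark}[Compact and Nuclear Operators]\label{rem:compact}
Let $A$ be large, and consider the $C^{*}$-subalgebra
\[
A':=\BB\otimes1+\KK\otimes A
\]
of the spatial tensor product $\BB\otimes A$. The $t_{i}:=\iota(e_{i1})t$ are
isometries with orthogonal ranges, so
$e_{ij}\otimes a\mapsto t_{i}at_{j}^{*}$ defines a $*$-homomorphism on
$\KK\otimes A$. It agrees with $\iota$ on $\KK\otimes 1$, and
$\iota(T)t_{i}=\sum_{j}T_{ji}t_{j}$ in norm for $T\in\BB$. We thus obtain a
unital $*$-homomorphism
\[
\theta:A'\to A,\qquad \theta(T\otimes1)=\iota(T),\qquad
\theta(e_{11}\otimes a)=tat^{*}.
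\]

A functional $\lambda$ on a separable Hilbert space $H$ defines the operator
$H\to\ell^{2}$, $\xi\mapsto\lambda(\xi)e_{1}$. Pushing it forward and
composing with $t^{*}$ gives an $A$-linear map $\lambda_{A}:H_{A}\to A$. A
nuclear operator $\kappa=\sum_{i}g_{i}\lambda_{i}$ from $H$ to a free
$A$-module $G$ of finite rank therefore induces the $A$-linear map
$\kappa_{A}:=\sum_{i}g_{i}(\lambda_{i})_{A}:H_{A}\to G$. It depends only on
$\kappa$, because Hilbert spaces have the approximation property. It is
natural for bounded operators in $H$ and $A$-linear maps in $G$. Finally,
\emph{the range of $\kappa_{A}$ contains that of $\kappa$}: if $T_{\xi}$ maps
$e_{1}$ to $\xi$ and the other basis vectors to $0$, then
$\kappa_{A}(T_{\xi}\otimes t)=\kappa(\xi)$.
\end{remark}

\begin{definition}[Cohesive Module]\label{def:cohesive}
(cf.\ \cite{Blo10}) A \emph{cohesive $A$-module} is a smooth graded
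$A$-bundle $F=\bigoplus_{j}F^{j}$ with finitely many non-zero terms, together
with an $A$-linear operator $D$ of total degree $1$ on
$\Omega^{0,*}(X,F)$ that satisfies the Leibniz rule for $\db$ and $D^{2}=0$.
In a trivialization, $D=\db+a$, where the \emph{coefficient} $a$ is an
operator-valued form with $\db a+a\wedge a=0$. Its component of form degree
$q$ maps $F^{j}$ to $F^{j+1-q}$. The component $d$ of form degree $0$ turns
each fiber $F_{x}$ into a complex. Cohesive modules are smooth unless we call
them \emph{of class $C^{k}$}, which refers to $a$.

The \emph{morphisms} from $F$ to $G$ are the $(0,*)$-forms $\varphi$ with
values in $\Hom_{A}(F,G)$. They form a complex under
$D\varphi=D_{G}\varphi-(-1)^{|\varphi|}\varphi D_{F}$. We write $\varphi(x)$
for the value at $x$ of the component of form degree $0$. The closed
morphisms of degree $0$ modulo the exact ones define the homotopy category
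$\cD(A)$. With the usual shifts and mapping cones, it is triangulated.
\end{definition}

The next two lemmas are known in finite rank (\cite{KM58}, \cite{Blo10}), and
the proofs carry over.

\begin{lemma}[Local Normal Form]\label{lem:local}
A cohesive $A$-module of class $C^{k}$ with $n+1\leq k\leq\infty$ is locally
isomorphic, by a closed morphism of degree $0$ and class $C^{k-n}$, to a
complex of trivial holomorphic $A$-bundles.
\end{lemma}

\begin{prf}
Work on a polydisc and suppose that $a$ does not involve
$d\bar z_{1},\dotsc,d\bar z_{i-1}$. Then $\db a+a\wedge a=0$ shows that $a$
is holomorphic in $z_{1},\dotsc,z_{i-1}$. Write
$a=d\bar z_{i}\wedge b+a'$ with $b,a'$ free of $d\bar z_{i}$. Let $T$ be the
Cauchy transform in $z_{i}$ and $\mu(z_{i})$ a cut-off function. If the
support of $\mu$ is small enough, then $g\mapsto T(\mu bg)$ has norm less
than $1/2$ on bounded continuous functions with values in the Banach algebra
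of forms with operator coefficients. So $g=1-T(\mu bg)$ has a unique
solution. It is invertible, of total degree $0$ and holomorphic in
$z_{1},\dotsc,z_{i-1}$, and it is as differentiable as $b$ by the smoothing
property of $T$. Where $\mu=1$, we have $\partial g/\partial\bar z_{i}=-bg$,
so the coefficient of $g^{-1}Dg$ does not involve
$d\bar z_{1},\dotsc,d\bar z_{i}$. Each step costs one derivative. After $n$
steps, the coefficient is of form degree $0$ and holomorphic.
\end{prf}

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $F$ be a cohesive $A$-module, and let the complex $(F,d)$ be the direct
sum of complexes of bundles $F'$ and $F''$, where $F''$ has contractible
fibers. Then $(F',d)$ underlies a cohesive module, and there is an
isomorphism $i:F'\to F$ in $\cD(A)$ such that each $i(x)$ is the inclusion.
If the data are of class $C^{k}$ with $k>n$, the same construction gives $F'$
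and $i$ of class $C^{k-n}$.
\end{lemma}

\begin{prf}
If $h_{0}$ contracts $F''_{x}$, then $h_{0}(dh_{0}+h_{0}d)^{-1}$ contracts
$F''$ near $x$. A partition of unity gives a global contraction $h$, and
replacing it by $hdh$ achieves $h^{2}=0$. Extend $h$ by zero on $F'$, and let
$e$ and $p$ be the inclusion of and the projection onto $F'$. Since
$\nu:=D-d$ raises the form degree, the homological perturbation lemma
\cite{Cra04} applies. It says that for the finite sum
$i:=\sum_{m\geq0}(-h\nu)^{m}e$, the operator $D':=d+p\nu i$ has square zero
and $i$ is a homotopy equivalence. Because $he$, $ph$ and $h^{2}$ vanish,
$D'$ satisfies the Leibniz rule, while $i$, its homotopy inverse and the
homotopy are linear over $\Omega^{0,*}(X)$.
\end{prf}

In particular, a closed morphism of degree $0$ that is a homotopy equivalence
on each fiber is invertible in $\cD(A)$, since its cone is zero there.

\begin{remark}[Regularity]\label{rem:regularity}
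By Lemma \ref{lem:local}, a cohesive module concentrated in degree $0$, that
is, a bundle with an integrable $(0,1)$-connection, is the same as a
holomorphic $A$-bundle. The Dolbeault lemma holds for Banach space valued
forms, both for smooth ones and for continuous ones with continuous $\db$. By
Lemma \ref{lem:local}, the two corresponding complexes of fine sheaves of
morphisms between smooth cohesive modules are quasi-isomorphic. Hence a
closed morphism $\varphi$ of class $C^{1}$ can be replaced by a smooth one,
changing each $\varphi(x)$ only by a chain homotopy.
\end{remark}

\begin{definition}[Deformations and the Grothendieck Group]
For a smooth $A$-bundle $E$, let $\cA(E)$ be the space of integrable
$(0,1)$-connections with the $C^{\infty}$-topology. Two holomorphic
$A$-bundles are \emph{deformation equivalent}, written $E_{0}\sim E_{1}$, if
they are isomorphic to the end points of a path in some $\cA(E)$. If
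\[
0\to E'\to E\to E''\to0
\]
is a fiberwise exact sequence of holomorphic bundles, then
$E\sim E'\oplus E''$: choose a smooth splitting and scale the off-diagonal
part of the connection. The group $\Khol(X,A)$ is generated by the
holomorphic $A$-bundles, with a relation $[E]=[E']+[E'']$ for each such
sequence. Deformations are not part of its definition. Forgetting the
holomorphic structure gives a homomorphism
\[
\gamma:\Khol(X,A)\to K_{0}(C(X,A)).
\]
\end{definition}

\begin{lemma}[Trivial Terms]\label{lem:trivialTerms}
A cohesive $A$-module $F$ in degrees $\leq0$ is a direct summand of a
cohesive module in degrees $\leq 0$ whose terms are trivial bundles of free
modules.
\end{lemma}

\begin{prf}
Choose smooth bundles $W^{j}$ such that $F^{j}\oplus W^{j}$ is trivial and
free, and $(0,1)$-connections $\nabla$ on them. The operator
$\left(\begin{smallmatrix}\nabla&1\\-\nabla^{2}&-\nabla\end{smallmatrix}\right)$
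makes two copies of $W^{j}$, placed in degrees $j$ and $j-1$, into a cohesive
module. Add all of these to $F\oplus F[1]$.
\end{prf}

\begin{remark}[The Diagonal]\label{rem:diagonal}
Block's theorem \cite[Th.\ 4.3]{Blo10} states that on a compact complex
manifold, passing to sheaves of sections is an equivalence from $\cD(\C)$ to
the derived category of bounded complexes with coherent cohomology. So the
inclusion of the ideal sheaf of the diagonal of $X\times X$ is represented by
a closed morphism $J\to\cO_{\C}$ of cohesive modules of finite rank. By
Lemmas \ref{lem:local} and \ref{lem:cancel}, we may assume that $J$ lies in
degrees $\leq0$. Let $Z$ be the cone of this morphism. It has the following
properties.
\begin{itemize}
\item $Z$ lies in degrees $\leq0$, and $Z^{0}=\cO_{\C}$ is a submodule with
quotient $J[1]$. The only component of $D$ leading from negative degrees to
$Z^{0}$ is $d:Z^{-1}\to Z^{0}$, and it vanishes on the diagonal.
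\item Locally, $Z$ is isomorphic to a free resolution of the structure sheaf
of the diagonal. So it is contractible off the diagonal, and near a point of
the diagonal it is the sum of the Koszul complex of
$(x_{1}-y_{1},\dotsc,x_{n}-y_{n})$ and a contractible complex.
\end{itemize}
We write $Z_{y}$ and $J_{y}$ for the restrictions to $X\times\{y\}$. For a
cohesive module $G$, the projection onto $Z^{0}$ is a chain map $\varepsilon$
from the fiber of $G\otimes Z_{y}$ at $y$ to $G_{y}$.
\end{remark}

\section{Equivalences of Holomorphic and Continuous Bundles}

We begin with two tools, a lemma that prescribes a morphism at one point and
a universal cohesive module. Together they produce enough holomorphic Hilbert
bundles. The main results follow after an outline in Remark
\ref{rem:outline}.

\begin{lemma}[Prescribing Values]\label{lem:values}
Let $F$ and $G$ be cohesive $A$-modules, $F$ of class $C^{k}$ with
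$k\geq n+1$ and $G$ smooth. For $y\in X$ and each chain map
$\ell:F_{y}\to G_{y}$, there is a closed morphism
$\varphi:F\to G\otimes Z_{y}$ of degree $0$ and class $C^{k-n}$ with
$\varepsilon\varphi(y)=\ell$.
\end{lemma}

\begin{prf}
Put $F$, $G$ and $Z_{y}$ into local normal form. For any Banach space $M$,
Taylor expansion shows that the Koszul complex of germs of $M$-valued
holomorphic functions at $y$ is a resolution of $M$. Hence
$\varphi\mapsto\varepsilon\varphi(y)$ is a surjective quasi-isomorphism from
the complex of holomorphic germs in $\Hom_{A}(F,G\otimes Z_{y})$ onto
$\Hom_{A}(F_{y},G_{y})$. So $\ell$ lifts to a closed morphism $\varphi_{0}$
on a ball around $y$. On the punctured ball, there is a smooth $\sigma$ with
$D\sigma=\id_{G\otimes Z_{y}}$. For a cut-off function $\mu$ that equals $1$
near $y$, the morphism
\[
\varphi:=\varphi_{0}-D\big((1-\mu)\sigma\varphi_{0}\big)
=\mu\varphi_{0}+\db\mu\wedge\sigma\varphi_{0}
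\]
is closed, agrees with $\varphi_{0}$ near $y$ and extends by zero to $X$.
\end{prf}

\begin{remark}[Sobolev Spaces of Operator-Valued Forms]\label{rem:sobolev}
Fix a Hermitian metric on $X$. Let $H^{r}$ be the Sobolev space of
$(0,*)$-forms of integer order $r>n$, normed by means of the
$\db$-Laplacian. For Hilbert spaces $U$ and $G$, let $W^{r}(U,G)$ be the
space of $B(U,G)$-valued forms $\varphi$ for which
$\lambda\mapsto\lambda\circ\varphi$ is a bounded operator
$G^{*}\to H^{r}\otimes U^{*}$. Here and below, $\otimes$ is the Hilbert
tensor product. Transposition identifies $\varphi$ with a bounded operator
\[
\hat\varphi:(H^{r})^{*}\otimes U\to G.
\]
We have $C^{r}\se W^{r}\se C^{r-n-1}$. The second inclusion holds because the
evaluation functionals at $x$ form a $C^{r-n-1}$-family in $(H^{r})^{*}$.

The wedge product is bounded as a map $H^{r}\otimes H^{r}\to H^{r}$. Indeed,
in charts this follows from Fourier expansion, the Cauchy--Schwarz inequality
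and
\[
\sup_{m\in\Z^{2n}}\;\sum_{j+k=m}
\frac{(1+|m|)^{2r}}{(1+|j|)^{2r}(1+|k|)^{2r}}<\infty .
\]
Composing the transposed operators with this map shows that \emph{the spaces
$W^{r}$ are closed under composition}. Finally, Hodge theory provides an
operator $h:H^{r}\to H^{r+1}$ with $\db h+h\db=1-\Pi$, where $\Pi$ is the
harmonic projection. Acting on the scalar factor, $h$ and $\Pi$ map $W^{r}$
to $W^{r+1}$.

From now on, $s:=4n+4$ and $\cV:=(H^{s})^{*}$. Let $(w_{\alpha})$ be an
orthonormal basis of $H^{s}$ consisting of homogeneous eigenforms, and let
$(v_{\alpha})$ be the dual basis. A smooth form $b$ with values in a Banach
space has an expansion $\sum w_{\alpha}b_{\alpha}$ with rapidly decreasing
coefficients. We put $\|b\|_{1}:=\sum\|b_{\alpha}\|$.
\end{remark}

Quotients of Fock spaces are the standard models for operator tuples subject
to relations (cf.\ \cite{AP00}), and the geometric series behind part (a)
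below goes back to Rota \cite{Rot60}.

\begin{proposition}[The Universal Module]\label{prop:universal}
For each integer $c\geq0$ and each $\beta>0$, there is a cohesive
$\BB$-module $U=U_{0}\otimes\ell^{2}$ of class $C^{3n+3}$, with trivial terms
in degrees $[-c,0]$, that has the following properties. Let $G$ be a smooth
cohesive module with trivial terms in degrees $[-c,0]$ and coefficient $b$.
\begin{enumerate}
\item[\upshape(a)] If $G$ is a $\BB$-module and $\|\hat b\|<\beta$, then each
closed morphism $\delta:U\to G$ of degree $1$ and class $C^{n+2}$ is the
differential of a morphism of class $C^{1}$. If $b$ and $\delta$ depend
continuously on a parameter, then so does this primitive.
\item[\upshape(b)] If $A$ is large, $G$ is an $A$-module with free terms and
$\|b\|_{1}<\beta$, then there is a closed morphism $U_{A}\to G$ of degree $0$
that maps $U_{A}^{0}$ onto $G^{0}$.
\end{enumerate}
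\end{proposition}

\begin{prf}
Give the dual of the $(0,q)$-forms in $\cV$ the degree $1-q$, and consider
the graded Hilbert space
\[
\cF:=\bigoplus_{m\geq0}\cV^{\otimes m}\otimes\ell^{2}
=\ell^{2}\oplus(\cV\otimes\cF).
\]
Let $L\in W^{s}(\cF,\cF)$ be the form for which $\hat L$ is $\beta$ times the
inclusion of $\cV\otimes\cF$. It has total degree $1$. Let $R\se\cF$ be the
smallest closed graded subspace that is invariant under the coefficients of
$L$ and contains
\begin{itemize}
\item the homogeneous components of $\cF$ of degree outside $[-c,0]$, and
\item the ranges of the coefficients of $\db L+L\wedge L$ at all points of
$X$.
\end{itemize}
Put $U:=\cF/R$, with quotient map $\pi$. Then $L$ induces $a\in W^{s}(U,U)$
with $\db a+a\wedge a=0$, so $X\times U$ is a cohesive module of class
$C^{3n+3}$. The factor $\ell^{2}$ plays no role in the construction, so $U$
has the form $U_{0}\otimes\ell^{2}$.

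Let $b'$ be the coefficient of any cohesive module $G'$ of class $C^{1}$ with
trivial terms in degrees $[-c,0]$. We observe that
\begin{equation}\label{eqn:universal}
\text{a bounded operator $\kappa:\cF\to G'$ of degree $0$ with
$\kappa L=b'\kappa$ vanishes on $R$.}
\end{equation}
Indeed, its kernel is closed, graded and invariant, it contains the
components of degree outside $[-c,0]$, and
$\kappa(\db L+L\wedge L)=(\db b'+b'\wedge b')\kappa=0$.

(a) We first improve the regularity of $\delta$. On morphisms $U\to G$, write
$D=\db+N$ with $N\varphi=b\varphi-(-1)^{|\varphi|}\varphi a$. By Remark
\ref{rem:sobolev}, $N$ preserves $W^{r}$ for $n<r\leq s$. If
$\delta\in W^{r}$ is closed and $n+2\leq r<s$, then
\[
\delta-D(h\delta)=\Pi\delta-hN\delta-Nh\delta\in W^{r+1}.
\]
After finitely many such steps, $\delta$ lies in $W^{s}$, and it has been
changed by the differential of a morphism of class $C^{1}$.

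Since $\|\hat b\|<\beta$, the contraction principle gives a unique bounded
operator $\kappa:\cF\to G$ of degree $0$ with
\[
\kappa|_{\ell^{2}}=0,\qquad
\kappa|_{\cV\otimes\cF}=\beta^{-1}\big(\hat\delta\circ(1\otimes\pi)
+\hat b\circ(1\otimes\kappa)\big).
\]
This says that $\kappa L=\delta\pi+b\kappa$. As $\delta$ is closed,
$b':=\left(\begin{smallmatrix}a&0\\ \delta&b\end{smallmatrix}\right)$ makes
$U\oplus G$ into a cohesive module, and $(\pi,\kappa):\cF\to U\oplus G$
intertwines $L$ with $b'$. By \eqref{eqn:universal},
$\kappa=\bar\kappa\pi$ for an operator $\bar\kappa:U\to G$. Then
$\delta=\bar\kappa a-b\bar\kappa=-D\bar\kappa$, because $\bar\kappa$ is
constant on $X$. All steps are continuous in $b$ and $\delta$.

(b) Let $g_{1},\dotsc,g_{r}$ generate the $A$-module $G^{0}$, and put
$g_{i}:=0$ for $i>r$. Define $\kappa:\cF\to G$ on an orthonormal basis by
\[
\kappa(v_{\alpha_{1}}\otimes\dotsb\otimes v_{\alpha_{m}}\otimes e_{i})
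:=\beta^{-m}\,b_{\alpha_{1}}\dotsb b_{\alpha_{m}}g_{i}.
\]
The norms of these vectors are summable since $\|b\|_{1}<\beta$. So $\kappa$
is nuclear. It has degree $0$ and satisfies $\kappa L=b\kappa$. By
\eqref{eqn:universal}, it induces a nuclear operator $\bar\kappa$ on
$U\cong R^{\perp}$ with $\bar\kappa a=b\bar\kappa$. By Remark
\ref{rem:compact}, $\bar\kappa_{A}$ is a closed $A$-linear morphism whose
range contains all $g_{i}$.
\end{prf}

\begin{proposition}[Enough Hilbert Bundles]\label{prop:enough}
Let $A$ be large, $G$ a cohesive $A$-module in degrees $\leq0$, and $V$ a
nowhere zero holomorphic $C(Y,\BB)$-bundle with $V\cong V\otimes\ell^{2}$.
Then there is a non-zero holomorphic Hilbert bundle $S\cong S\otimes\ell^{2}$
with the following properties.
\begin{enumerate}
\item[\upshape(a)] There is a smooth closed morphism $S_{A}\to G$ of degree
$0$ that is surjective onto $G^{0}_{x}/dG^{-1}_{x}$ for each $x\in X$.
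\item[\upshape(b)] If $S$ is regarded as a constant family over $Y$, then $S$
is a holomorphic subbundle of $V$, and $V$ is a holomorphic quotient bundle
of $S$.
\end{enumerate}
\end{proposition}

\begin{prf}
Property (a) passes to direct summands of $G$. By Lemma
\ref{lem:trivialTerms}, we may thus assume that $G$ has trivial free terms
and contains $\cO_{A}$ as a direct summand. Likewise, let $Z'$ and $J'$ be
modules on $X\times X$ in degrees $\leq0$ with trivial terms that contain $Z$
and $J$ as direct summands. Trivialize $V$ smoothly. Choose $c$ and $\beta$
so large that Proposition \ref{prop:universal}(b) applies to $G$, and that
Proposition \ref{prop:universal}(a) applies to all the modules
\begin{equation}\label{eqn:test}
M[p-1]\otimes Z'_{y}\quad(1\leq p\leq n+1)
\qquad\text{and}\qquad V_{\eta}\otimes J'_{y},
\end{equation}
where $y\in X$, $\eta\in Y$, and $M$ is any separable Hilbert space. This is
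possible because $X$ and $Y$ are compact and tensoring with $M$ does not
increase $\|\hat b\|$. The conclusion of Proposition
\ref{prop:universal}(a) then also holds with $Z,J$ in place of $Z',J'$.

\emph{The fibers of $U$ are exact in degrees $-1,\dotsc,-n$.} Fix $y\in X$
and $1\leq p\leq n+1$, and write $d$ for the differential of $U_{y}$. Let $M$
be the quotient of $U^{-p}$ by the closure of $dU^{-p-1}$. The quotient map
is a chain map $\ell:U_{y}\to M[p]$. Lemma \ref{lem:values} extends it to a
closed morphism $\delta:U\to M[p]\otimes Z_{y}$ of class $C^{2n+3}$. As a
morphism to $M[p-1]\otimes Z_{y}$, it has degree $1$, so $\delta=D\kappa$
with $\kappa$ of class $C^{1}$. Evaluating at $y$, we get
\[
\ell=\pm\,\varepsilon\kappa(y)\circ d\qquad\text{on }U^{-p}.
\]
Thus the map $M\to U^{-p+1}$ induced by $d$ has a bounded left inverse. In
other words, $d|_{U^{-p}}$ has closed range, and its kernel is the closure of
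$dU^{-p-1}$. Taking all $p\leq n+1$ together proves the claim, and shows that
$dU^{-1}$ is closed.

\emph{The bundle $S$.} It follows that $\square:=dd^{*}+d^{*}d$ is invertible
in degrees $-1,\dotsc,-n$ at every point. For $1\leq p\leq n$, the ranges of
the projections $d^{*}d\,\square^{-1}$ in $U^{-p}$ and
$d\,\square^{-1}d^{*}$ in $U^{-p+1}$ are subbundles, and $d$ maps the first
isomorphically onto the second. We cancel all of them by Lemma
\ref{lem:cancel}. What remains consists of $S:=(dU^{-1})^{\perp}$ in degree
$0$ and of terms in degrees $\leq-n$. A component of form degree $q\leq n$
maps degree $0$ to degree $1-q>-n$. Hence $S$ is a submodule, of class
$C^{2n+3}$. By Lemma \ref{lem:local}, $S$ is a holomorphic Hilbert bundle,
and we have a closed morphism $i:S\to U$ of class $C^{1}$ whose values are
the inclusions $S_{x}\se U^{0}$. Moreover, $S\cong S\otimes\ell^{2}$, because
$U=U_{0}\otimes\ell^{2}$.

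(a) Compose $i_{A}$ with the morphism from Proposition
\ref{prop:universal}(b). Since $U^{0}=S_{x}\oplus dU^{-1}$, the result has
the required surjectivity, and Remark \ref{rem:regularity} makes it smooth.
As $\cO_{A}$ is a summand of $G$, this also shows $S\neq0$.

(b) We work with coefficients in $C(Y,\BB)$. Fix $y\in X$ and an isomorphism
$T:S_{y}\to V_{y}$, and extend $T$ by zero on $dU^{-1}$ and in negative
degrees to a chain map $U_{y}\to V_{y}$. Lemma \ref{lem:values} extends this
to a closed morphism $\delta:U\to V\otimes Z_{y}$. Its projection to
$V\otimes J_{y}[1]$ is exact, by the choice of \eqref{eqn:test}. Let $\kappa$
be a primitive, regarded as a morphism to $V\otimes Z_{y}$. Then
$\varphi:=\delta-D\kappa$ is a closed morphism of class $C^{1}$ with values
in the submodule $V\otimes Z_{y}^{0}=V$. Its value at $y$ is still $T$,
because $d:Z^{-1}\to Z^{0}$ vanishes on the diagonal. So
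$\varphi\circ i:S\to V$ is holomorphic and invertible near $y$.

By compactness, there are finitely many such maps
$\varphi_{1},\dotsc,\varphi_{m}$, at least one of which is invertible at any
given point. They form a fiberwise left invertible map $S\to V^{m}\cong V$
and a fiberwise right invertible map $S\cong S^{m}\to V$.
\end{prf}

\begin{corollary}[Deforming Hilbert Bundles]\label{cor:hilbert}
A nowhere zero holomorphic $C(Y,\BB)$-bundle $V$ with
$V\cong V\otimes\ell^{2}$ is deformation equivalent to the trivial one.
\end{corollary}

\begin{prf}
Add an isolated point to $Y$, put the trivial Hilbert bundle over it, and
apply Proposition \ref{prop:enough}(b). We get $V\sim S\oplus V'$ and
$S\sim V\oplus S'$ for suitable $V',S'$. Since $S\cong S\oplus S$ and
$V\cong V\oplus V$, this gives $V\sim S\oplus V\sim S$. Over the added point,
it says that $S\sim\cO_{\BB}$.
\end{prf}

\begin{proposition}[Euler Classes]\label{prop:euler}
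Let $A$ be large. One can assign to each cohesive $A$-module $F$ an element
$\chi(F)\in\Khol(X,A)$ such that $\chi$ is additive on distinguished
triangles in $\cD(A)$, $\chi(E)=[E]$ for holomorphic bundles, and
$\gamma(\chi(F))=\sum_{j}(-1)^{j}[F^{j}]$. Moreover, each element of
$\Khol(X,A)$ is the class of a single bundle.
\end{proposition}

\begin{prf}
Let $\cD_{m}$ consist of the objects isomorphic to modules in degrees
$[-m,0]$. We define $\chi$ on $\cD_{m}$ by induction. A distinguished
triangle of bundles is a short exact sequence, as one sees on the fibers,
which settles $m=0$.

For $m\geq1$ and $F\in\cD_{m}$, call a morphism $S\to F$ from a holomorphic
$A$-bundle a \emph{cover} if it is surjective on the cohomology of each fiber
in degree $0$. Covers exist by Proposition \ref{prop:enough}(a). If $F$ lies
in degrees $[-m,0]$, then $F':=\operatorname{cone}(S\to F)[-1]$ lies in
degrees $[1-m,1]$, and $d$ is surjective onto its top term. So
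$F'\in\cD_{m-1}$ by Lemma \ref{lem:cancel}. Put $\chi(F):=[S]-\chi(F')$. For
two covers $S_{1},S_{2}$, the module $F'$ of the cover $S_{1}\oplus S_{2}$
contains that of $S_{1}$ with quotient $S_{2}$. So $\chi(F)$ is well-defined.
By additivity on $\cD_{m-1}$, it extends the previous definition.

Let $F_{1}\to F_{2}\to F_{3}$ be a distinguished triangle in $\cD_{m}$, with
$F_{3}$ the cone of the first map. Choose covers $S_{1}\to F_{1}$ and
$S\to F_{2}$. The induced maps $S_{1}\oplus S\to F_{2}$ and $S\to F_{3}$ are
covers. The square formed by $S_{1}\to S_{1}\oplus S$ and $F_{1}\to F_{2}$
commutes strictly, so we get a distinguished triangle
$F'_{1}\to F'_{2}\to F'_{3}$ in $\cD_{m-1}$. Additivity on $\cD_{m}$ follows.
In particular, $\chi(F[1])=-\chi(F)$, so we may put $\chi(F):=\chi(F[2k])$
with large $k$ for arbitrary $F$. The formula for $\gamma\circ\chi$ holds
because both sides are additive and agree on bundles.

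Finally, a bundle $E$ is a quotient of some $S_{A}\cong S_{A}\oplus S_{A}$.
Since $[S_{A}]=0$, the kernel represents $-[E]$.
\end{prf}

\begin{remark}[Outline of the Proofs]\label{rem:outline}
A Hilbert space on which the functions on $X$ act defines, through $Z$, a
cohesive module. (Banach modules are used in a related way in Levy's
Riemann--Roch theorem \cite{Lev87}.) The remaining arguments run as follows.
\begin{itemize}
\item A holomorphic bundle is equivalent to its Dolbeault complex, a complex
of such modules. The holomorphic structure enters only through the
differential, which the Euler class does not see. So $\gamma$ is injective.
\item By Poincar\'e duality, every topological class comes from
representations of $C(X)$. So $\gamma$ is surjective.
\item Corollary \ref{cor:hilbert} turns equalities in $\Khol$ into
deformations after adding a trivial bundle, and over the Calkin algebra this
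summand can be absorbed.
\end{itemize}
In the first two steps, the coefficients from $A$ occur only together with
compact operators, so that $\theta$ leads back to finitely generated
$A$-modules.
\end{remark}

\begin{theorem}[Holomorphic and Topological $K$-Theory]\label{thm:K}
For every large $C^{*}$-algebra $A$, the map
$\gamma:\Khol(X,A)\to K_{0}(C(X,A))$ is an isomorphism.
\end{theorem}

\begin{prf}
We denote the points of $X\times X$ by $(x,y)$.

\emph{Injectivity.} By Proposition \ref{prop:euler}, an element of the kernel
is the class of a bundle $E$ that is stably trivial as a smooth bundle. Since
$\cO_{A}\cong\cO_{A}\oplus\cO_{A}$ and hence $[\cO_{A}]=0$, we may assume that
$E=X\times A$ with a connection $\db+a$. It suffices to show that $[E]$ does
not depend on $a$.

Consider the cohesive module $Z\otimes\pr_{2}^{*}E$ on $X\times X$ and the
Sobolev spaces
\[
N^{j,q}_{x}:=H^{s-q}\big(X,\Lambda^{0,q}\otimes Z^{j}|_{\{x\}\times X}\big),
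\qquad 0\leq q\leq n.
\]
Writing $Z^{j}$ as the image of a smooth projection, we see that these form
smooth Hilbert bundles $N^{j,q}$ over $X$. The operator
$D_{Z}+\pr_{2}^{*}a$ consists of a $(0,1)$-connection in the variable $x$, a
$(0,1)$-connection in the variable $y$, which maps $N^{j,q}$ boundedly to
$N^{j,q+1}$, multiplications by smooth forms coming from $Z$, and the term
$\pr_{2}^{*}a=\sum w_{\alpha}(y)a_{\alpha}$. Only the last term involves $A$.
By Rellich's lemma, multiplication by a smooth $(0,1)$-form is a compact
operator $N_{x}^{j,q}\to N_{x}^{j,q+1}$, and the series converges in norm
because the $a_{\alpha}$ decrease rapidly. So this term lies in
$\KK\otimes A$. We thus obtain a cohesive $A'$-module $N$ on $X$, in which
$N^{j,q}$ has degree $j+q$.

No component of the operator lowers $q$, and the term containing $a$ raises
$q$. Hence $N$ has a finite filtration whose successive quotients do not
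depend on $a$. By Proposition \ref{prop:euler},
\begin{equation}\label{eqn:independent}
\chi(\theta_{*}N)\in\Khol(X,A)\text{ does not depend on }a.
\end{equation}

Let $E'$ be the holomorphic $A'$-bundle with fiber $(e_{11}\otimes1)A'$ and
connection $\db+e_{11}\otimes a$, so that $\theta_{*}E'\cong E$. Taking the
$Z^{0}$-component of a form on $X\times X$ and pulling it back to the
diagonal defines a morphism $\rho:N\to E'$ of degree $0$. It is of class
$C^{1}$ by Sobolev's lemma. It is closed, because $d:Z^{-1}\to Z^{0}$
vanishes on the diagonal.

We claim that each $\rho(x)$ is a homotopy equivalence over $A'$. Represent
$A$ faithfully on a Hilbert space $H$, and $A'$ on $\ell^{2}\otimes H$. Then
$N_{x}$ becomes the complex of global sections of the fine sheaves
\[
H^{s-q}_{\mathrm{loc}}\big(\Lambda^{0,q}\otimes Z^{j}|_{\{x\}\times X}
\otimes H\big).
\]
Put $Z$ and $E$ into local normal form. The isomorphisms that do this
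preserve our sheaves, since they are smooth and do not lower $q$. By the
Dolbeault lemma in Sobolev spaces and the exactness of the Koszul complex,
the only cohomology sheaf is the skyscraper $H$ at $x$ in degree $0$. So
$\rho(x)$ becomes a quasi-isomorphism onto $H$, and its cone becomes an exact
complex of Hilbert spaces. The operator $dd^{*}+d^{*}d$ of the cone is
therefore invertible in a faithful representation, hence invertible over
$A'$. This proves the claim.

By Remark \ref{rem:regularity} and Lemma \ref{lem:cancel}, $N\cong E'$ in
$\cD(A')$. Thus $[E]=\chi(\theta_{*}N)$, and \eqref{eqn:independent} gives
$[E]=[\cO_{A}]=0$.

\emph{Surjectivity.} In Cuntz's description of $K$-homology
\cite[17.6]{Bla98}, the class of the Dolbeault operator of $X$ is given by
two $*$-homomorphisms $\pi',\pi:C(X)\to\BB$ whose difference takes values in
$\KK$. For each $C^{*}$-algebra $B$, this pair induces an index map
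$I:K_{0}(B\otimes C(X))\to K_{0}(B)$, which we always apply in the variable
$y$. Put
\[
[Z]:=\sum_{j}(-1)^{j}[Z^{j}]\in K^{0}(X\times X),\qquad
u:=I([Z])\in K^{0}(X).
\]
The rank of $u$ is the Dolbeault index of $Z|_{\{x\}\times X}$. By the
computation above with $H=\C$ and $a=0$, it is $1$. Classes of rank $0$ are
nilpotent, so $u$ is a unit.

Since $A\cong A^{2}$ as a module, $K_{0}(C(X,A))$ is generated by classes of
projections $p\in C(X,A)$. It suffices to show that $u\cdot[p]$ lies in the
image of $\gamma$. Extend $\pi'$ and $\pi$ to maps
$C(X)\otimes A\to\BB\otimes A$, and define a $*$-homomorphism on $C(X)$ by
\[
\psi(f):=w\begin{pmatrix}\pi'(fp)&0\\0&\pi(f(1-p))\end{pmatrix}w,
\qquad
w:=\begin{pmatrix}\pi(p)&1-\pi(p)\\1-\pi(p)&\pi(p)\end{pmatrix}.
\]
Here $w$ is a self-adjoint unitary. If $\pi'$ is replaced by $\pi$, the same
formula gives $\psi_{0}(f):=\operatorname{diag}(\pi(f)\otimes1,0)$. So
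$\psi-\psi_{0}$ takes values in $M_{2}(\KK\otimes A)$, and both maps take
values in $M_{2}(A')$.

Dropping all terms that involve $d\bar y$ turns $Z$ into a cohesive
$C(X)$-module over the first factor, namely the family $(Z_{y})_{y\in X}$.
Let $F$ and $F_{0}$ be the cohesive $A$-modules obtained by pushing it
forward along $\theta\psi$ and $\theta\psi_{0}$. The pair $(\psi,\psi_{0})$
is conjugate to the sum of the pair $f\mapsto(\pi'(fp),\pi(fp))$ and a pair of
equal maps. Moreover, $\theta$ induces the standard identification of
$K_{0}(C(X,\KK\otimes A))$ with $K_{0}(C(X,A))$, since
$\theta(e_{11}\otimes a)=tat^{*}$. Therefore
\[
\gamma\big(\chi(F)-\chi(F_{0})\big)=I\big([Z]\cdot\pr_{2}^{*}[p]\big).
\]
As $Z$ is exact off the diagonal, $[Z]$ comes from the compactly supported
$K$-theory of a tubular neighborhood of the diagonal, on which $\pr_{1}$ and
$\pr_{2}$ are homotopic. So the right hand side equals
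$I([Z]\cdot\pr_{1}^{*}[p])=u\cdot[p]$.
\end{prf}

\begin{corollary}[Stable Oka Principle]\label{cor:stable}
Let $A$ be large. For each continuous $A$-bundle $E$, the bundle
$E\oplus\cO_{A}$ has a holomorphic structure. If two holomorphic $A$-bundles
$E_{0},E_{1}$ have the same class in $K_{0}(C(X,A))$, then
$E_{0}\oplus\cO_{A}\sim E_{1}\oplus\cO_{A}$.
\end{corollary}

\begin{prf}
By Theorem \ref{thm:K} and Proposition \ref{prop:euler}, $E$ is stably
isomorphic to a holomorphic bundle. As $\cO_{A}^{r}\cong\cO_{A}$, this is the
first claim.

The deformation classes of the holomorphic bundles $E\oplus\cO_{A}$ form a
commutative monoid with neutral element $\cO_{A}$. If $E'$ is the kernel of a
surjection $S_{A}\to E$ as in Proposition \ref{prop:enough}, then
$E\oplus E'\sim S_{A}\sim\cO_{A}$ by Corollary \ref{cor:hilbert}. So the
monoid is a group. The map $E\mapsto E\oplus\cO_{A}$ into this group is
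additive on exact sequences, and hence factors through $\Khol(X,A)$. The
second claim now follows from the injectivity of $\gamma$.
\end{prf}

\begin{lemma}[Absorption]\label{lem:absorption}
Let $A=C(Y,Q)$ and let $E$ be a nowhere zero smooth $A$-bundle.
\begin{enumerate}
\item[\upshape(a)] Given smooth automorphisms $g_{1},g_{2}$ of $E$, there is a
smooth isomorphism $E\cong E\oplus\cO_{A}$ under which each $g_{i}$ becomes
homotopic to $g_{i}\oplus\id$.
\item[\upshape(b)] If $E$ is holomorphic, then $E\sim E\oplus\cO_{A}$.
\end{enumerate}
\end{lemma}

\begin{prf}
Write $E$ as the image of a smooth projection $p$ in a matrix algebra, and in
case (b) write its connection as $p\db p+a$. The values of the entries of
$p$, $a$, $g_{1}$ and $g_{2}$ lie in a separable unital $C^{*}$-subalgebra
$B\se Q$. Let $\sigma:B\to\BB$ be a faithful unital representation of
infinite multiplicity, and let a dot denote reduction modulo $\KK$.
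Voiculescu's theorem \cite{Voi76} states that the inclusion $B\to Q$ is
unitarily equivalent to its direct sum with $\dot\sigma$. The unitary is
constant on $X\times Y$. So it gives an isomorphism $E\cong E\oplus\dot V$
with $V:=\sigma_{*}E$, which is holomorphic in case (b) and carries $g_{i}$
to $g_{i}\oplus\dot\sigma(g_{i})$. Here $V$ is a nowhere zero
$C(Y,\BB)$-bundle with $V\cong V\otimes\ell^{2}$. By Kuiper's theorem, $V$ is
smoothly trivial and $\sigma(g_{i})$ is homotopic to the identity, which
proves (a). Part (b) follows from Corollary \ref{cor:hilbert}.
\end{prf}

\begin{theorem}[Oka Principle for the Calkin Algebra]\label{thm:oka}
Let $A=C(Y,Q)$. Every nowhere zero continuous $A$-bundle has a holomorphic
structure, and two nowhere zero holomorphic $A$-bundles with the same class
in $K_{0}(C(X,A))$ are deformation equivalent.

In particular, every continuous principal $\GL(Q)$-bundle over $X$ has a
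holomorphic structure, and continuous equivalence of holomorphic principal
$\GL(Q)$-bundles coincides with deformation equivalence.
\end{theorem}

\begin{prf}
Combine Corollary \ref{cor:stable} with Lemma \ref{lem:absorption}. For the
last assertion, let $Y$ be a point.
\end{prf}

\begin{theorem}[Contractibility of the Space of Holomorphic Structures]
\label{thm:contractible}
For every non-zero smooth $Q$-bundle $E$ over $X$, the space $\cA(E)$ is
non-empty and weakly contractible.
\end{theorem}

\begin{prf}
It is non-empty by Theorem \ref{thm:oka}. Let $Y$ be a sphere of any
dimension. We show that the set $[Y,\cA(E)]$ of free homotopy classes is a
point. Let $E_{Y}$ be the constant family, a $C(Y,Q)$-bundle. Then
$\cA(E_{Y})=C(Y,\cA(E))$, and the smooth automorphism group of $E_{Y}$ is
$C(Y,\cG)$, where $\cG$ is that of $E$. The group
$\Gamma:=\pi_{0}\,C(Y,\cG)$ acts on $[Y,\cA(E)]$, and this action has three
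properties.
\begin{itemize}
\item It is transitive. This is the uniqueness statement of Theorem
\ref{thm:oka} for $E_{Y}$.
\item Each element of $\Gamma$ has a fixed point. Indeed, gluing the ends of
the constant family over $Y\times[0,1]$ by $g\in C(Y,\cG)$ gives a smooth
$C(Y\times S^{1},Q)$-bundle. By Theorem \ref{thm:oka}, it has a holomorphic
structure. This is a homotopy $f_{\tau}:Y\to\cA(E)$ with
$f_{1}=g\cdot f_{0}$.
\item $\Gamma$ is abelian. The trivial bundle contains $E_{Y}$ as a smooth
direct summand. So for given $g_{1},g_{2}$, Lemma \ref{lem:absorption}(a)
provides an isomorphism $E_{Y}\cong E_{Y}\oplus E_{Y}\oplus E'$ under which
$g_{i}$ is homotopic to $g_{i}\oplus\id\oplus\id$. A rotation of the first
two summands moves $g_{2}$ to $\id\oplus g_{2}\oplus\id$, which commutes with
$g_{1}\oplus\id\oplus\id$.
\end{itemize}
In a transitive action of an abelian group, an element with a fixed point
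acts trivially. So the action is both transitive and trivial.
\end{prf}

\section{Related Topics}

We now translate the results into statements about cocycles and about
holomorphic maps, and we discuss their hypotheses.

\begin{remark}[Odd $K$-Theory]\label{rem:odd}
The algebra $C(X,\BB)$ has trivial $K$-theory, so the boundary map identifies
$K_{0}(C(X,Q))$ with $K^{1}(X)$. Every non-zero finitely generated projective
$Q$-module is isomorphic to $Q$. Hence non-zero $Q$-bundles are the same as
principal bundles for $K=\GL(Q)$, and by Lemma \ref{lem:absorption}(a) the
continuous ones are classified by $K^{1}(X)$.
\end{remark}

\begin{corollary}[Non-Abelian \v{C}ech Cohomology]
For $K=\GL(Q)$, the canonical maps
\[
\check H^{1}_{\mathrm{hol}}(X,K)/\!\sim\;\longrightarrow\;
\check H^{1}_{\mathrm{cont}}(X,K)\;\longrightarrow\;K^{1}(X)
\]
are bijections.
\end{corollary}

\begin{remark}[The Calkin Grassmannian]
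Let $\Gr(Q)$ be the set of right ideals $pQ$, where $p\neq0,1$ is a
projection. It is a homogeneous complex Banach manifold, and holomorphic maps
$X\to\Gr(Q)$ correspond to holomorphic subbundles of $\cO_{Q}$ other than $0$
and $\cO_{Q}$. The unitary frame bundle of the tautological bundle is
$\mathrm{U}(M_{2}(Q))/\mathrm{U}(Q)$. By the Atiyah--J\"anich theorem, the
inclusion of these two groups is a weak equivalence. So the frame bundle is
weakly contractible, and $\Gr(Q)$ is a classifying space for $K$. It has the
weak homotopy type of the stable unitary group.
\end{remark}

\begin{corollary}[Holomorphic Classifying Maps]
Every continuous map from a compact complex manifold to $\Gr(Q)$ is homotopic
to a holomorphic one.
\end{corollary}

\begin{prf}
Let $\xi\in K_{0}(C(X,Q))$ be the class of the pull-back of the tautological
bundle, and let $E$ be a holomorphic bundle of class $-\xi$. Apply
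Proposition \ref{prop:enough} with $G=E$ and $V=\cO_{\BB}$. The kernel $E'$
of $S_{Q}\to E$ is a holomorphic subbundle of $\cO_{Q}$ of class $\xi$. Then
$E'\oplus\cO_{Q}\oplus0\se\cO_{Q}^{3}\cong\cO_{Q}$ defines a holomorphic map,
which is homotopic to the given one by Remark \ref{rem:odd}.
\end{prf}

\begin{corollary}[Compact Perturbations]
Every class of rank $0$ in $K^{0}(X)$ is the difference class of two
holomorphic Hilbert bundles whose transition functions differ by compact
operators. No condition on its Hodge type is needed.
\end{corollary}

\begin{prf}
The algebra $A=\{(T,T')\in\BB\oplus\BB:T-T'\in\KK\}$ is large. It is a split
extension of $\BB$ by $\KK$, so $K_{0}(C(X,A))=K^{0}(X)$, and this
identification defines the difference class. By Theorem \ref{thm:K} and
Proposition \ref{prop:euler}, the given class is that of a holomorphic
$A$-bundle. Its fiber is stably free, and becomes isomorphic to $A$ after
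adding $\cO_{A}$. The transition functions then take values in $\GL(A)$.
\end{prf}

\begin{remark}[Limits of the Results]
Deformation equivalence cannot be replaced by holomorphic equivalence. On
$\mathbb{P}^{1}$, the bundle $\cO(-1)\otimes Q$ is continuously trivial but
has no non-zero holomorphic section.

Some hypothesis on $A$ is necessary as well. Suppose that $A$ has a tracial
state $\tau$ and that $X$ is K\"ahler with $H^{2}(X,\cO)\neq0$. Choose a
smooth line bundle $L$ such that $c_{1}(L)$ has non-zero image in
$H^{2}(X,\cO)$. For any connection on $(L\otimes A)\oplus\cO_{A}^{r}$, the
trace $\tau$ of the curvature represents $-2\pi i\,c_{1}(L)$. So its
$(0,2)$-part cannot vanish, and the bundle has no holomorphic structure. A
non-zero von Neumann algebra either has a tracial state or is properly
infinite, and in the second case it is large. Among these algebras, Corollary
\ref{cor:stable} therefore holds for all $X$ exactly for the properly
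infinite ones.

The proofs use arbitrary bounded operators, for instance the projection onto
$R^{\perp}$. They do not decide whether the results hold for separable purely
infinite algebras such as the Cuntz algebras, and they do not treat
non-compact base manifolds.
\end{remark}

\begin{thebibliography}{BSW23}

\bibitem[AP00]{AP00} A.~Arias and G.~Popescu, \emph{Noncommutative
interpolation and Poisson transforms}, Israel J. Math. \textbf{115} (2000),
205--234.

\bibitem[AB83]{AB83} M.~F.~Atiyah and R.~Bott, \emph{The Yang--Mills
equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A
\textbf{308} (1983), 523--615.

\bibitem[AJ78]{AJ78} M.~F.~Atiyah and J.~D.~S.~Jones, \emph{Topological
aspects of Yang--Mills theory}, Comm. Math. Phys. \textbf{61} (1978),
97--118.

\bibitem[BSW23]{BSW23} J.-M.~Bismut, S.~Shen and Z.~Wei, \emph{Coherent
Sheaves, Superconnections, and Riemann--Roch--Grothendieck}, Birkh\"auser,
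2023; arXiv:2102.08129.

\bibitem[Bla98]{Bla98} B.~Blackadar, \emph{$K$-Theory for Operator Algebras},
2nd ed., Cambridge University Press, 1998.

\bibitem[Blo10]{Blo10} J.~Block, \emph{Duality and equivalence of module
categories in noncommutative geometry}, CRM Proc. Lecture Notes \textbf{50},
Amer. Math. Soc., 2010, 311--339.

\bibitem[Bun68]{Bun68} L.~Bungart, \emph{On analytic fiber bundles I.
Holomorphic fiber bundles with infinite dimensional fibers}, Topology
\textbf{7} (1968), 55--68.

\bibitem[CP14]{CP14} G.~Corti\~nas and N.~C.~Phillips, \emph{Algebraic
$K$-theory and properly infinite $C^{*}$-algebras}, arXiv:1402.3197.

\bibitem[Cra04]{Cra04} M.~Crainic, \emph{On the perturbation lemma, and
deformations}, arXiv:math/0403266.

\bibitem[Dem20]{Dem20} J.-P.~Demailly, \emph{Bergman bundles and applications
to the geometry of compact complex manifolds}, arXiv:2003.04003.

\bibitem[Gra58]{Gra58} H.~Grauert, \emph{Analytische Faserungen \"uber
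holomorph-vollst\"andigen R\"aumen}, Math. Ann. \textbf{135} (1958),
263--273.

\bibitem[Kim08]{Kim08} J.~Kim, \emph{A splitting theorem for holomorphic
Banach bundles}, arXiv:0805.1953.

\bibitem[KM58]{KM58} J.-L.~Koszul and B.~Malgrange, \emph{Sur certaines
structures fibr\'ees complexes}, Arch. Math. \textbf{9} (1958), 102--109.

\bibitem[Kui65]{Kui65} N.~H.~Kuiper, \emph{The homotopy type of the unitary
group of Hilbert space}, Topology \textbf{3} (1965), 19--30.

\bibitem[Lei07]{Lei07} J.~Leiterer, \emph{A finiteness theorem for
holomorphic Banach bundles}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)
\textbf{6} (2007), 15--37.

\bibitem[Lev87]{Lev87} R.~N.~Levy, \emph{The Riemann--Roch theorem for
complex spaces}, Acta Math. \textbf{158} (1987), 149--188.

\bibitem[MW09]{MW09} C.~M\"uller and C.~Wockel, \emph{Equivalences of smooth
and continuous principal bundles with infinite-dimensional structure group},
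Adv. Geom. \textbf{9} (2009), 605--626.

\bibitem[Rot60]{Rot60} G.-C.~Rota, \emph{On models for linear operators},
Comm. Pure Appl. Math. \textbf{13} (1960), 469--472.

\bibitem[SW92]{SW92} A.~A.~Suslin and M.~Wodzicki, \emph{Excision in
algebraic $K$-theory}, Ann. of Math. (2) \textbf{136} (1992), 51--122.

\bibitem[Tau89]{Tau89} C.~H.~Taubes, \emph{The stable topology of self-dual
moduli spaces}, J. Differential Geom. \textbf{29} (1989), 163--230.

\bibitem[Voi76]{Voi76} D.~Voiculescu, \emph{A non-commutative Weyl--von
Neumann theorem}, Rev. Roumaine Math. Pures Appl. \textbf{21} (1976),
97--113.

\bibitem[Vo02]{Vo02} C.~Voisin, \emph{A counterexample to the Hodge
conjecture extended to K\"ahler varieties}, Int. Math. Res. Not. (2002),
no.~20, 1057--1075.

\end{thebibliography}
\end{document}
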